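\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Df}{\mathrm{D}_{\mathrm{f}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\RHom}{\mathbf{R}\underline{\operatorname{Hom}}}
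\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lcd}{\operatorname{lcd}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Balanced dualizing dg-modules and the symmetry of condition $\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected dg-algebra with degreewise finitely presented cohomology, and let $d$ be the local cohomological dimension of $H^0(A)$ on the right. When $H^0(A)$ is Noetherian and $d\le 3$, we prove that $A$ has a balanced dualizing dg-module if and only if $H^0(A)$ satisfies condition $\chi$ on the right. In particular, $\chi$ passes from right to left for every noncommutative projective surface. For any finite $d$, we show that the only hypothesis needed on the left is $\chi_{d-2}$, and here $H^0(A)$ need only be coherent. Neither result requires the cohomology of $A$ to be bounded. This strengthens the existence theorems of Van den Bergh and of Brown--Soto Levins--Sridhar.
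\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$, and let $S$ be a connected graded $\kk$-algebra that is Noetherian on both sides. Artin--Zhang \cite{AZ} regard graded right $S$-modules modulo torsion as the sheaves on a noncommutative projective scheme $\operatorname{Proj}(S)$. Two theorems of classical geometry become hypotheses in their theory. Serre's finiteness and vanishing theorem becomes \emph{condition $\chi$}, and Grothendieck's vanishing theorem becomes the finiteness of the \emph{local cohomological dimension} $\lcd(S)$. Serre duality is governed by Yekutieli's balanced dualizing complexes \cite{Yek92,YZ}. By a theorem of Van den Bergh \cite[Theorem 6.3]{VdB}, such a complex exists precisely when both $S$ and $S^{\op}$ satisfy $\chi$ and have finite local cohomological dimension.

Brown--Sridhar \cite{BS} carried balanced dualizing complexes and Serre duality over to connected differential bigraded algebras $A$ for which $H^0(A)$ is Noetherian and $H(A)$ is a finitely generated $H^0(A)$-module. Brown--Soto Levins--Sridhar \cite[Theorem 1.1]{BSS} then proved that such an $A$ has a balanced dualizing dg-module precisely when $H^0(A)$ satisfies Van den Bergh's four conditions.

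Two of these conditions concern left modules, although $\operatorname{Proj}(S)$ is built from right modules alone. Are they needed? It is known that, in finite local cohomological dimension, $\chi$ can be tested on the module $S$; see \cite[Proposition 2.2.6]{RZ} and the special $\chi$ condition in \cite{Yek20}. The resulting criteria, like Mizuno's criterion for $\mathbb Z$-algebras \cite{Miz}, still impose the same hypotheses on both sides. Symmetry is not a formality here. Rogalski \cite{Rog} constructed Noetherian algebras that satisfy an arbitrarily long initial segment $\chi_q$ of condition $\chi$ on one side and fail $\chi_1$ on the other, and Shaul \cite{Sha} showed that an ungraded Noetherian ring can be Gorenstein on one side only.

Our main result removes the left-hand hypotheses entirely in dimension at most three. In higher dimensions it removes one of them and all but a finite part of the other. It holds under Setup~\ref{setup}, which allows $H^0(A)$ to be coherent and $H(A)$ to be unbounded.

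\begin{thm}\label{thm:intro}
Let $A$ be as in Setup~\ref{setup}, and set $S=H^0(A)$ and $d=\lcd(S)$. Then $A$ has a balanced dualizing dg-module if and only if
\begin{enumerate}
\item[(a)] $d<\infty$,
\item[(b)] $\dim_\kk\uExt^i_S(\kk,S)<\infty$ for $0\le i\le d$, and
\item[(c)] $S^{\op}$ satisfies $\chi_{d-2}$ (Definition~\ref{def:chi}).
\end{enumerate}
If $S$ is Noetherian and $d\le 3$, then (b) alone is necessary and sufficient.
\end{thm}

A fuller statement is given in Theorem~\ref{thm:main}. Already for $A=S$, this strengthens Van den Bergh's theorem. The inequality $\lcd(S)\le 3$ says that $\operatorname{Proj}(S)$ has cohomological dimension at most two, so we obtain the following result on noncommutative surfaces.

\begin{cor}\label{cor:intro}
Let $S$ be a Noetherian connected graded algebra with $\lcd(S)\le 3$. If $S$ satisfies $\chi$, then so does $S^{\op}$. Moreover, $\lcd(S^{\op})=\lcd(S)$, and $S$ has a balanced dualizing complex.
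\end{cor}

Under (a) and (b), the only obstruction to existence is the complex $Q\otimes^{\mathbf L}_S\kk$, where $Q$ is the cone of the map from the derived torsion of $S$ to $S$. If the obstruction is nonzero, we extract from it a nonzero sheaf whose sufficiently negative twists have no cohomology. We rule this out by showing that the Hochschild homology of $\operatorname{Proj}(S)$ is finite dimensional in each degree.

The statement one would most like is that (c) is superfluous for every Noetherian $S$. For $d\ge4$ we can neither prove nor disprove it; Remark~\ref{rem:open} explains where our method stops.

\subsection*{Overview of the paper}
Sections~\ref{sec:derived} and~\ref{sec:localcoh} develop local cohomology in the generality we need. Section~\ref{sec:euler} proves a vanishing theorem for Euler characteristics. We use it to show that the obstruction vanishes, first under hypothesis (c) and then, in Section~\ref{sec:surfaces}, for surfaces. The main theorem is proved in Section~\ref{sec:balanced}, and Section~\ref{sec:serre} deduces Serre duality.

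\begin{notation}
Superscripts denote cohomological degree and subscripts internal degree. The corresponding shifts are $V[j]$ and $V(i)$, and $V^*$ is the bigraded dual of $V$. Modules and ideals are graded, and modules are right modules unless we say otherwise. Underlined Hom and Ext include all internal degrees. \emph{Tensor products over an algebra or dg-algebra are always derived.} A dg-module $M$ is \emph{locally finite} if each $H^j(M)_i$ is finite dimensional. It is \emph{internally bounded above} (resp.\ \emph{below}) if, for each $j$, we have $H^j(M)_i=0$ for $i\gg0$ (resp.\ $i\ll0$). The symbols $\sup$, $\inf$, $\D^{\pm}$, $\D^{\mathrm b}$, $\D^{\le n}$ and the truncations $\tau^{\le n},\tau^{\ge n}$ refer to the cohomological grading of $H(M)$.
\end{notation}

\section{Existence of balanced dualizing dg-modules}

By a dg-algebra we mean a bigraded $\kk$-algebra with a differential that preserves internal degree, raises cohomological degree by one, and obeys the Leibniz rule. It is \emph{connected} if $A_0=A_0^0=\kk$ and $A_i^j=0$ whenever $i<0$ or $j>0$. We put $A^e=A^{\op}\otimes_\kk A$.

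\begin{setup}\label{setup}
Let $A$ be a connected dg-algebra. Assume that $S=H^0(A)$ is a finitely generated algebra that is graded coherent on both sides, and that each $H^j(A)$ is finitely presented over $S$ on both sides. Write $\m=A_{\ge1}$ and $\n=S_{\ge1}$.
\end{setup}

The setting of \cite{BSS}, with its finiteness hypotheses read on both sides, is the case where $S$ is Noetherian and $H^j(A)=0$ for $j\ll0$.

\subsection{Derived categories and torsion}\label{sec:derived}
Let $\Df(A)\subseteq\D(A)$ consist of those $M$ for which each $H^j(M)$ is finitely presented over $S$. It contains $\kk$. Every $M\in\D^-(A)$ has a semifree resolution with basis in cohomological degrees at most $\sup M$, and the basis can be taken finite in each degree if $M\in\Df^-(A)$. So for each $n$ there is a map $P\to M$ with cone in $\D^{\le -n}$, where $P$ is a finite iterated extension of shifts of free modules, of finite rank if $M\in\Df^-(A)$. We call this \emph{approximation}.

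For $M\in\Df^-(A)$, approximation has three consequences. The functors $\uExt^j_A(M,-)$ commute with filtered colimits of dg-modules in $\D^{\ge n}$. Each $H^j(M\otimes_A\kk)$ is finite dimensional. If $L\in\D^-(A^{\op})$ is locally finite or internally bounded above, then so is $M\otimes_AL$.

We will also use that, for $0\ne L\in\D^-(A^{\op})$ and $s=\sup L$,
\begin{equation}\label{eq:nak}
H^s(S\otimes_AL)=H^s(L)\qquad\text{and}\qquad H^s(\kk\otimes_AL)=H^s(L)/\n H^s(L).
\end{equation}
In particular, if $\kk\otimes_AL=0$, then $H^s(L)$ is infinite dimensional.

A dg-module is \emph{torsion} if each of its cohomology classes is killed by a power of $\n$. Torsion objects form a localizing subcategory of $\D(A)$ that contains all internally bounded above objects. We call $N$ \emph{local} if $\Hom_{\D(A)}(T,N)=0$ for all torsion $T$. For bimodules, both words refer to the right action unless we specify the left.

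\begin{lemma}\label{lem:local}
\begin{enumerate}
\item An object $N\in\D^+(A)$ is local if and only if $\RHom_A(\kk,N)=0$.
\item For $L\in\D^-(A^{\op})$, we have $\kk\otimes_AL=0$ if and only if $L^*$ is local. In that case $T\otimes_AL=0$ for all torsion $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torsion $S$-module is the union of the annihilators of the powers of $\n$, whose successive quotients are sums of twists of $\kk$. Hence every bounded below torsion object lies in the localizing subcategory generated by the twists of $\kk$. Since $\Hom(T,N)=\Hom(\tau^{\ge n}T,N)$ for $N\in\D^{\ge n}$, this proves (1). Part (2) follows from $(T\otimes_AL)^*\cong\RHom_A(T,L^*)$.
\end{proof}

\subsection{Local cohomology of dg-modules}\label{sec:localcoh}
As in \cite[Section 3.1]{BS}, set
\[
\RG_\m(M)=\colim_n\RHom_A(A/A_{\ge n},M),\qquad H^j_\m(M)=H^j\RG_\m(M).
\]
A $K$-injective bimodule is $K$-injective on each side, so $\RG_\m$ and the natural map $\RG_\m(M)\to M$ are also defined on $\D(A^e)$. We write $\RG_{\m^{\op}}$ and $\RG_\n$ for the same construction over $A^{\op}$ and $S$.

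\begin{defn}\label{def:chi}
We let $\lcd(S)$ be the supremum of those $j$ for which $H^j_\n(M)\neq0$ for some $S$-module $M$. The algebra $S$ satisfies $\chi_q$ if $\dim_\kk\uExt^i_S(\kk,M)<\infty$ for all finitely presented $M$ and all $i\le q$. It satisfies $\chi$ if it satisfies $\chi_q$ for all $q$.
\end{defn}

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item If $M\in\D^{\ge a}(A)$, then $\RG_\m(M)$ is a torsion object of $\D^{\ge a}(A)$, and the cone of $\RG_\m(M)\to M$ is local. The functor $\RG_\m$ preserves direct sums in $\D^{\ge a}(A)$.
\item Let $A\to B$ be a map of dg-algebras as in Setup~\ref{setup}, with $B\in\Df(A^{\op})$. Then derived torsion commutes with restriction $\D^+(B)\to\D^+(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $A/A_{\ge n}$ and $A_{\ge n}$ lie in $\Df^{\le0}$ on each side. This gives all of (1) except the assertion about the cone $N=\colim_n\RHom_A(A_{\ge n},M)$. With $X_n=\kk\otimes_AA_{\ge n}$, we have $\uExt^j_A(\kk,N)=\colim_n\uExt^j_A(X_n,M)$. Each $H^{-q}(X_n)$ is finite dimensional and lies in internal degrees at least $n$, so $H^{-q}(X_{n'})\to H^{-q}(X_n)$ is zero for $n'\gg n$. Thus the colimit of the spectral sequences
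\[
\uExt^p_A(H^{-q}(X_n),M)\Longrightarrow\uExt_A^{p+q}(X_n,M)\qquad(p\ge a,\ q\ge0)
\]
is zero, and $N$ is local by Lemma~\ref{lem:local}.

In (2), restriction clearly preserves torsion objects. It preserves bounded below local objects because $\RHom_A(\kk,N)\cong\RHom_B(\kk\otimes_AB,N)$ and $\kk\otimes_AB$ is torsion over $B$. Now apply (1).
\end{proof}

We next express local cohomology as a tensor product. For graded algebras this goes back to \cite{Jor,VdB}, and for bounded dg-algebras to \cite{BSS}. Our formulation is close to the idempotent bimodules of Vyas--Yekutieli \cite{VY}.

\begin{defn}
A \emph{torsion kernel} for $A$ is a triangle $C\xrightarrow{\varepsilon}A\to Q\to$ in $\D^-(A^e)$ such that $C$ is torsion, $\kk\otimes_AQ=0$, and $Q\otimes_AC=0$.
\end{defn}

\begin{prop}\label{prop:kernel}
A torsion kernel exists if and only if $d=\lcd(S)$ is finite. In that case:
\begin{enumerate}
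\item For every $M\in\D(A)$, the object $M\otimes_AC$ is torsion and $M\otimes_AQ$ is local. Hence $M$ is local if and only if $M\otimes_AC=0$, and $M\otimes_AC\cong\RG_\m(M)$ for $M\in\D^+(A)$.
\item We have $C\cong\holim_n\RG_\m(\tau^{\ge-n}A)$ in $\D(A^e)$, and $\sup C\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose a torsion kernel is given. Then $M\otimes_AC$ is torsion because $C$ is. For $N=M\otimes_AQ$, the map $N\to N\otimes_AQ$ is invertible. Its composite with any map $T\to N$ from a torsion object factors through $T\otimes_AQ$, which is zero by Lemma~\ref{lem:local}(2). So $N$ is local, and (1) follows. Lemma~\ref{lem:gamma}(2) now gives $d\le\sup C<\infty$. If $C'$ belongs to a second torsion kernel, then $C\cong C\otimes_AC'\cong C'$, because $C$ is torsion and $Q$ is local.

It remains to construct a torsion kernel satisfying (2) when $d<\infty$. Lemma~\ref{lem:gamma}(2) gives $\sup\RG_\m(M)\le\sup M+d$ for bounded $M$. So if $M$ is a bounded above module or bimodule, the cohomology of the tower $\RG_\m(\tau^{\ge-n}M)$ stabilizes in each degree. Its homotopy limit $GM$ is therefore torsion, with $\sup GM\le\sup M+d$. Local objects are closed under products and cones, so the $3\times3$ lemma gives a map $GM\to\holim_n\tau^{\ge-n}M\cong M$ with local cone.

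Thus $G$ is right adjoint to the inclusion of the torsion objects in $\D^-(A)$, and in particular it is exact. The bound on $\sup GM$ gives $H^j(GM)\cong H^j_\m(\tau^{\ge j-d}M)$, so $G$ preserves direct sums in $\D^{\le a}(A)$.

Let $C=GA$, and let $Q$ be the cone of $C\to A$. Then $G(M\otimes_AQ)=0$ for free $M$, and hence for all $M\in\D^-(A)$ by approximation. It follows that $M\otimes_AC\cong GM$ over $M$. Taking $M=\kk$ gives $\kk\otimes_AQ=0$, and taking $M=Q$ gives $Q\otimes_AC=0$.
\end{proof}

Given a torsion kernel, we set
\[
R=C^*,\qquad \DD=\RHom_A(-,R)\cong(-\otimes_AC)^*,\qquad \DD'=\RHom_{A^{\op}}(-,R)\cong(C\otimes_A-)^*.
\]
Proposition~\ref{prop:kernel} shows that $\DD$ has finite amplitude:
\begin{equation}\label{eq:amp}
\DD(\D^{\ge0})\subseteq\D^{\le0}\qquad\text{and}\qquad\DD(\D^{\le0})\subseteq\D^{\ge-d}.
\end{equation}

\begin{prop}\label{prop:chi}
If $d=\lcd(S)<\infty$, the following are equivalent:
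\begin{enumerate}
\item $\dim_\kk\uExt^i_S(\kk,S)<\infty$ for $i\le d$.
\item $S$ satisfies $\chi$.
\item $C$ is internally bounded above.
\end{enumerate}
When they hold, $\DD$ maps $\Df(A)$ to $\Df(A^{\op})$. In particular $R\in\Df(A^{\op})$, and $C$ and $Q$ are locally finite.
\end{prop}

\begin{proof}
Consider the statement $(*)$ that $\RG_\n(M)$ is internally bounded above for every finitely presented $S$-module $M$. It follows from (3), since $\RG_\n(M)\cong M\otimes_AC$. It also follows from (1). Indeed, $S/S_{\ge n}$ is filtered by modules $\kk(-a)$ with $a\ge0$, so (1) makes $\RG_\n(S)$ internally bounded above, and this is (3) for the algebra $S$.

Assume $(*)$, and let $M$ be finitely presented. The space $\uExt^i_S(\kk,M)\cong\uExt^i_S(\kk,\RG_\n M)$ is locally finite and internally bounded in both directions, which gives (2). The complex $N=(\RG_\n M)^*$ is bounded and internally bounded below, and $\kk\otimes_SN\cong\RHom_S(\kk,M)^*$. So the minimal free resolution of $N$ has terms of finite rank, and $N\in\Df(S^{\op})$ by coherence. Hence $\DD M\in\Df(A^{\op})$. By \eqref{eq:amp}, the same holds for all $M\in\Df(A)$. The case $M=A$ gives (3), and (2) trivially implies (1).
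\end{proof}

\begin{lemma}\label{lem:half}
If $\lcd(S)<\infty$, then $\RG_\m(R)\cong A^*$ in $\D(A^e)$, and the natural map $N\to\DD\DD'N$ is invertible for all $N\in\Df^-(A^{\op})$.
\end{lemma}

\begin{proof}
The source of $\varepsilon^*\colon A^*\to R$ is torsion, and its cone $Q^*[1]$ is local by Lemma~\ref{lem:local}(2). This proves the first claim. It also gives $\DD(Q^*)=0=\RHom_A(A^*,Q^*)$, so $\varepsilon^*$ induces isomorphisms
\[
\RHom_A(R,R)\xrightarrow{\ \sim\ }\RHom_A(A^*,R)\xleftarrow{\ \sim\ }\RHom_A(A^*,A^*)\cong A^{**}\cong A.
\]
They are compatible with left multiplication by $A$, because $\varepsilon^*$ is a bimodule map. The second claim therefore holds for $N=A$. Since $\DD\DD'$ maps $\D^{\le-n}$ into $\D^{\le d-n}$, the general case follows by approximation.
\end{proof}

\begin{lemma}\label{lem:change}
Suppose $\lcd(S)<\infty$. Let $B=S$ or, if $S$ is Noetherian, let $B$ be any nonzero graded quotient of $S$. Then $\lcd(B)\le\lcd(S)$, and $B$ satisfies $\chi$ if $S$ does. If the torsion kernel $C_B\to B\to Q_B$ of $B$ has $Q_B\otimes_B\kk=0$, then $B\otimes_AQ\otimes_A\kk=0$.
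\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:gamma}(2) and Proposition~\ref{prop:chi}. The same lemma gives $B\otimes_AQ\cong Q_B$ in $\D(A)$, so $B\otimes_AQ\otimes_A\kk\cong Q_B\otimes_B(B\otimes_A\kk)$. This vanishes by Lemma~\ref{lem:local}(2) for $B^{\op}$, because $B\otimes_A\kk$ is a torsion left dg-$B$-module.
\end{proof}

\subsection{Euler characteristics of local complexes}\label{sec:euler}
In this subsection and the next, $A=S$ is a graded algebra that satisfies $\chi$ and has $d=\lcd(S)<\infty$. Thus $C=\RG_\n(S)$ and $Q$ are bounded and locally finite. The obstruction we want to kill is
\[
\Phi=Q\otimes_S\kk=\operatorname{cone}(C\otimes_S\kk\to\kk)\in\D^-(S^{\op}).
\]
It is locally finite and internally bounded above, and $\kk\otimes_S\Phi=0$.

The proof of the next result follows a pattern familiar for smooth proper dg-categories, where Euler pairings are controlled by Hochschild homology and, in positive characteristic, by its topological version; see Tabuada \cite{Tab}. Here we have no smoothness, and the vanishing of $\kk\otimes_SQ$ takes its place.

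In characteristic $p>0$ we need the following facts about a small dg-category $\cE$ over a perfect field $\kk$. They come from \cite{HM}; see \cite{BM,AB} for the setting of dg-categories.
\begin{enumerate}
\item[(T1)] We have $\THH_*(\kk)=\kk[\sigma]$ with $\sigma$ in degree two, and the cofiber of $\sigma$ on $\THH(\cE)$ is the Hochschild complex $\HH(\cE)$.
\item[(T2)] For $r\geq1$ there are Morita invariant $\TR^r(\kk)$-modules $\TR^r(\cE)$, functorial in $\cE$, with $\TR^1=\THH$ and $\pi_0\TR^r(\kk)=W_r(\kk)$, the Witt vectors of length $r$. There is a natural homomorphism $K_0(\cE)\to\pi_0\TR^r(\cE)$, which sends $[\kk]$ to $1$ when $\cE=\kk$.
\item[(T3)] There is a cofiber sequence $\THH(\cE)_{hC_{p^r}}\to\TR^{r+1}(\cE)\to\TR^r(\cE)$ of $\TR^{r+1}(\kk)$-modules. The homotopy orbit spectral sequence is $W_{r+1}(\kk)$-linear, where this ring acts on $\THH_*(\cE)$ through the iterated Frobenius $W_{r+1}(\kk)\twoheadrightarrow\kk$.
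\end{enumerate}

\begin{prop}\label{prop:euler}
Let $Z\in\D^{\mathrm b}(S)$ be local, locally finite, and internally bounded below. Then $e_i:=\sum_j(-1)^j\dim_\kk H^j(Z)_i$ is zero for every $i$.
\end{prop}

\begin{proof}
Take $K$-injective models of the bimodule $Q$ and the module $Z$. The dg-algebra $E=\uHom_S(Q,Q)$ receives a map from $S$ through the left action. Since $Q$ and $Z$ are local, restriction along $S\to Q$ gives quasi-isomorphisms $E\to Q$ of bimodules and $\uHom_S(Q,Z)\to Z$ of modules. We may therefore assume that $Z$ is a dg-$E$-module. As $C\otimes_SQ=0$, the multiplication $E\otimes_SE\to E$ is a quasi-isomorphism.

Let $\cE$ be the dg-category with object set $\mathbb Z$ in which the complex of maps from $i$ to $j$ is $E_{j-i}$, with composition written from left to right. Define $\cS$ from $S$ in the same way. We have $\cE\otimes_\cS\cE\simeq\cE$, so cyclic invariance of Hochschild homology with coefficients gives
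\begin{equation}\label{eq:HH}
\HH(\cE)\simeq\HH(\cE;\cE\otimes_\cS\cE)\simeq\HH(\cS;\cE),
\end{equation}
and likewise for $\THH$.

We claim that each $\HH_n(\cE)$ is finite dimensional. Let $u$ be a variable of bidegree zero, and make $E[u]$ an $S$-bimodule by the rule $a\cdot x\cdot b=u^{\deg b}axb$. Let $\mathcal H$ be the part of the Hochschild complex $\HH(S;E[u])$ in internal degree zero. Then $\HH(\cS;\cE)=\mathcal H[u^{-1}]$: the chain $u^ix\otimes a_1\otimes\dots\otimes a_n$ corresponds to the cycle of morphisms $x,a_1,\dots,a_n$ in which $x$ has target $i$.

The minimal bimodule resolution of $S$ has terms $S\otimes_\kk\Tor^S_n(\kk,\kk)\otimes_\kk S$, which have finite rank. Since $E$ is bounded and locally finite, each $H_n(\mathcal H)$ is thus a finitely generated $\kk[u]$-module. Setting $u=0$ makes the right action on $E$ factor through $\kk$, so
\[
\mathcal H/u\mathcal H\simeq(\kk\otimes_SE)_0\simeq(\kk\otimes_SQ)_0=0.
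\]
Hence $u$ acts bijectively on $H_n(\mathcal H)$. A finitely generated $\kk[u]$-module with this property is finite dimensional, and the claim follows.

Extension of scalars preserves the claim, \eqref{eq:HH}, and the numbers $e_i$, so we may now assume $\kk$ is perfect. In characteristic zero, put $\Lambda=\kk$ and $V=\HH_0(\cE)$. In characteristic $p$, fix $r$ and put $\Lambda=W_r(\kk)$ and $V=\pi_0\TR^r(\cE)$. In both cases $V$ has finite length over $\Lambda$. To see this in characteristic $p$, note that the spectrum $\THH(\cE)\simeq\THH(\cS;\cE)$ is bounded below, because $\cS$ is concentrated in degree zero and $E$ is bounded. Its homotopy groups are finite dimensional by (T1), the claim, and ascending induction on the degree. Now use (T3) and induction on $r$.

Let $[i]\in V$ be the class of the object $i$, and let $V_m$ be the submodule generated by the $[i]$ with $i\le m$. The automorphism $i\mapsto i+1$ of $\cE$ maps $V_m$ isomorphically onto $V_{m+1}\supseteq V_m$. By finite length, $V_m$ is independent of $m$.

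The dg-functor $i\mapsto Z_i$ takes values in perfect complexes over $\kk$, so it induces a $\Lambda$-linear map $V\to\Lambda$ sending $[i]$ to $e_i$. This map vanishes on $V_m$ for $m\ll0$, and hence on every $[i]$. So $e_i=0$ in $\Lambda$. In characteristic $p$ this says that $p^r$ divides $e_i$, and $r$ was arbitrary.
\end{proof}

\begin{cor}\label{cor:euler}
If $M$ is a finitely presented module and $M\otimes_SQ$ is internally bounded below, then $\dim_\kk M<\infty$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:euler} to $Z=M\otimes_SQ$. Since $M\otimes_SC$ is bounded and internally bounded above, $e_i=\dim_\kk M_i$ for $i\gg0$.
\end{proof}

\begin{thm}\label{thm:partial}
If $S^{\op}$ satisfies $\chi_{d-2}$, then $\Phi=0$.
\end{thm}

\begin{proof}
Suppose $\Phi\ne0$, and let $s=\sup\Phi$. If $s\ge1$, then
\[
H^s(\Phi)^*\cong H^{s+1}(C\otimes_S\kk)^*\cong\uExt_{S^{\op}}^{-s-1}(\kk,R).
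\]
This space is filtered by subquotients of $\uExt^{j-s-1}_{S^{\op}}(\kk,H^{-j}(R))$ for $0\le j\le d$. These are finite dimensional, because $j-s-1\le d-2$ and $R\in\Df(S^{\op})$. As $\kk\otimes_S\Phi=0$, this contradicts \eqref{eq:nak}. So $s\le0$.

For every bounded above torsion complex $T$ of left modules,
\begin{equation}\label{eq:sup}
\sup(Q\otimes_ST)\le s+\sup T.
\end{equation}
Indeed, this holds for $\kk$, hence for torsion modules by extensions and filtered unions, and hence in general because $Q$ is bounded. Now $\Phi$ is torsion, and $\Phi\to Q\otimes_S\Phi$ is invertible because $C\otimes_SQ=0$. Thus $s\le2s$, and so $s=0$.

Put $L=H^0(\Phi)$. By \eqref{eq:sup}, we have $Q\otimes_SL\in\D^{\le0}$, and the map $H^0(Q\otimes_S\Phi)\to H^0(Q\otimes_SL)$ is bijective. The composite
\[
L\longrightarrow Q\otimes_SL\longrightarrow H^0(Q\otimes_SL)
\]
is therefore an isomorphism. So $L$ is a summand of $Q\otimes_SL$, which gives $\kk\otimes_SL=0$. Then $L^*$ is a nonzero local module that is locally finite and internally bounded below. This contradicts Proposition~\ref{prop:euler}.
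\end{proof}

\subsection{Noncommutative surfaces}\label{sec:surfaces}
We keep the hypotheses of Section~\ref{sec:euler}.

\begin{lemma}\label{lem:vanish}
Let $T\in\D^-(S)$, and let $Y$ be a module with $Y_i=0$ for $i<m$.
\begin{enumerate}
\item If $T\otimes_S\kk=0$, then $\RHom_S(T,Y)=0$.
\item If $T$ is internally bounded above, then $\Hom_{\D(S)}(T,Y[q])=0$ once $m$ exceeds a bound that depends only on $T$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y\cong\holim_nY/Y_{\ge n}$ and $\RHom_S(T,Y_{\ge n}/Y_{\ge n+1})\cong\uHom_\kk(T\otimes_S\kk,Y_n)$. This proves (1). For (2), take $m$ larger than every internal degree occurring in $H^{-q}(T\otimes_S\kk)$ or $H^{1-q}(T\otimes_S\kk)$, and apply the Milnor sequence.
\end{proof}

\begin{thm}\label{thm:surface}
If $S$ is Noetherian and $d\le3$, then $\Phi=0$.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to a prime ring.}
Suppose $\Phi\ne0$. Quotients of $S$ inherit the hypotheses by Lemma~\ref{lem:change}. By Noetherian induction, we may assume the theorem holds for $S/J$ whenever $0\ne J\subseteq\n$. The same lemma then shows that $M\otimes_S\Phi=0$ for every module $M$ killed by a nonzero ideal. If $IJ=0$ for nonzero ideals $I$ and $J$, this applies to $I$ and $S/I$ and gives $\Phi=0$. So $S$ is graded prime, and clearly $S\neq\kk$.

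By the graded Goldie theorem \cite{GS}, inverting the homogeneous nonzerodivisors of $S$, which we call \emph{regular elements}, gives a graded simple, graded Artinian ring $F$. It is flat over $S$ on both sides, and every nonzero ideal of $S$ contains a regular element. Call a right module or complex $M$ \emph{small} if $M\otimes_SF=0$. We will use the following observation twice.
\begin{enumerate}
\item[$(\dagger)$] If $B$ is a bimodule that is graded Noetherian on the left, over $S$ or $F$, then its largest small right $S$-submodule is killed by a nonzero ideal $J\subseteq\n$.
\end{enumerate}
Indeed, that submodule is a sub-bimodule, and a single regular element kills its finitely many left generators.

\smallskip
\emph{Step 2: a class of complexes closed under taking cohomology.}
Let $\cB$ be the class of small $Z\in\D^+(S)$ for which $Z\otimes_SQ$ is internally bounded below. We claim that $Z\in\cB$ implies $H^b(Z)\in\cB$ for all $b$. Applied to cones, this shows that the modules in $\cB$ are closed under kernels, cokernels, and images.

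For a module $M$, put $h^a(M)=H^a(M\otimes_SQ)$. This vanishes unless $0\le a\le2$. The module $h^0(M)$ has no nonzero torsion submodule, and $h^2(M)=\Tor_0^S(M,H^3(C))$. In the spectral sequence $h^a(H^bZ)\Rightarrow H^{a+b}(Z\otimes_SQ)$, the only differentials are the $S$-linear maps
\[
\partial\colon h^0(H^{b+1}Z)\longrightarrow T:=h^2(H^bZ).
\]
So $h^1(H^bZ)$, $\ker\partial$, and $\operatorname{coker}\partial$ are internally bounded below. It suffices to prove that $T=0$ for every $b$.

Choose $J$ as in $(\dagger)$ for the bimodule $\omega=H^{-3}(R)$. Let $\bar S=S/J$, with torsion kernel $\bar C\to\bar S\to\bar Q$. Put $\bar H=H^3(C)/JH^3(C)$. By Lemma~\ref{lem:gamma}(2), $\bar H\cong H^3(\bar C)$ as right modules. Since $H^bZ$ is small, every map $H^bZ\to\omega$ lands in $\{x\in\omega:xJ=0\}=\bar H^*$. Dually, $T\cong\Tor_0^S(H^bZ,\bar H)$. Thus $T$ is an $\bar S$-module, and it is a quotient of a sum of twists of $\bar H$.

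Let $N\subseteq h^0(H^{b+1}Z)$ be the submodule killed by $J$. Since $\partial$ is bijective in low internal degrees and $J$ is a finitely generated right ideal, $N$ contains all elements of low enough degree. So $\partial$ induces an isomorphism $N/N_{\ge m}\cong T/T_{\ge m}$ for some $m$.

By Step 1, $\bar Q\otimes_{\bar S}\kk=0$. Lemma~\ref{lem:vanish}(1) then gives $\RHom_{\bar S}(\bar C,Y)\cong Y$ for every internally bounded below $\bar S$-module $Y$. From the triangle $\tau^{\le2}\bar C\to\bar C\to\bar H[-3]\to$ we deduce
\[
\uHom_{\bar S}(\bar H,Y)=\uExt^1_{\bar S}(\bar H,Y)=0.
\]
Taking $Y=T_{\ge m}$ and $Y=N_{\ge m}$, we find
\[
\uHom_{\bar S}(\bar H,T)\cong\uHom_{\bar S}(\bar H,T/T_{\ge m})\cong\uHom_{\bar S}(\bar H,N/N_{\ge m})\cong\uHom_{\bar S}(\bar H,N).
\]
The last space is zero, because $\bar H$ is torsion and $N$ has no torsion. Hence $T=0$.

\smallskip
\emph{Step 3: approximating $R$ on the right.}
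The cohomology of $R$ is finitely generated on the left, but we do not know this on the right. Represent $R\in\D(S)$ by a bounded complex that vanishes in low internal degrees. There are finitely generated subcomplexes $G_0\subseteq G_1\subseteq\cdots$ such that $L_n=R/G_n$ has cohomology only in internal degrees greater than $n$. To construct them, proceed upward through the internal degrees. In each degree, adjoin lifts of cocycles that represent a basis for the finite dimensional cohomology of the current quotient.

Lemma~\ref{lem:half} gives $\DD R\cong S$. Hence $\DD L_n\in\Df^{\mathrm b}(S^{\op})$, and $\RG_\n(L_n)$ is bounded and internally bounded above. By Lemma~\ref{lem:vanish}(2), the map $\RG_\n(L_n)\to L_{n'}$ is zero for $n'\gg n$. By adjunction, so is $\RG_\n(L_n)\to\RG_\n(L_{n'})$. After passing to a subsequence, we may assume that
\begin{equation}\label{eq:zero}
\DD L_{n+1}\to\DD L_n\text{ is zero for all }n.
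\end{equation}

\smallskip
\emph{Step 4: $R$ is invertible over $F$.}
For $M\in\Df^{\mathrm b}(S)$ we have
\begin{equation}\label{eq:loc}
F\otimes_S\DD M\cong\RHom_S(M,F\otimes_SR).
\end{equation}
This vanishes for $M=S/J$ with $0\ne J\subseteq\n$, since $J$ kills the cohomology of $\DD(S/J)$.

We claim that each $F\otimes_SH^j(R)$ is a right $F$-module. If not, take the least $j$ for which $B=F\otimes_SH^j(R)$ is not. Since $B$ has finite graded length on the left, some regular element fails to act injectively on the right. By $(\dagger)$, $\uHom_S(S/J,B)\ne0$ for some $J\ne0$. But $\RHom_S(S/J,-)$ kills right $F$-modules, so this nonzero space is $H^j\RHom_S(S/J,F\otimes_SR)$, a contradiction. Thus $F\otimes_SR\cong R_F:=F\otimes_SR\otimes_SF$.

By \eqref{eq:zero}, each tower $\{F\otimes_SH^q(\DD G_n)\}_n$ is pro-isomorphic to the constant tower $F\otimes_SH^q(\DD R)$. Since $R\cong\colim_nG_n$, the Milnor sequence and \eqref{eq:loc} give
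\[
F\cong F\otimes_S\DD R\cong\RHom_S(R,R_F)\cong\RHom_F(R\otimes_SF,R_F).
\]
This isomorphism is left $F$-linear and sends $1$ to the canonical map $\iota\colon R\otimes_SF\to R_F$.

Every graded $F$-module is a direct sum of twists of one graded simple module. It follows that $R\otimes_SF$ and $R_F$ have cohomology $V$ and $W$ in a single, common degree, and that $\uHom_F(V,W)$ is free on $\iota$ as a left $F$-module. Maps to $W$ separate the elements of $V$, so $\iota$ is injective. Each simple summand of $V$ contributes a nonzero summand to $\uHom_F(V,W)$, so $V$ has finite length. Left multiplication by a regular element is injective on $V\subseteq W$, and hence bijective. So $V=F\otimes_SV=W$ and $F\cong\uHom_F(W,W)$. By graded Morita theory, $W$ is an invertible $F$-bimodule.

Let $\delta_M\colon M\to\DD'\DD M$ be the biduality map. For $M\in\Df^{\mathrm b}(S)$ we now have
\[
(\DD'\DD M)\otimes_SF\cong\RHom_{S^{\op}}(\DD M,R_F)\cong\RHom_{F^{\op}}\bigl(\RHom_F(M\otimes_SF,R_F),R_F\bigr).
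\]
Under this identification $\delta_M\otimes_SF$ is the biduality map for $R_F$, so it is invertible. The map $\delta_R$ is itself invertible, because $R=\DD'S$ and $S\cong\DD\DD'S$. Hence $\delta_{L_n}\otimes_SF$ is invertible too.

\smallskip
\emph{Step 5: conclusion.}
Let $M$ be $\kk$ or one of the $L_n$, and let $Z(M)$ be the fiber of $\delta_M$. It is small by Step 4. It lies in $\D^+(S)$ and is internally bounded below, because $\DD M\in\Df^{\mathrm b}(S^{\op})$. Lemma~\ref{lem:half} and the triangle identity show that $\DD(\delta_M)$ is invertible, so $Z(M)$ is local. Thus $Z(M)\in\cB$.

By \eqref{eq:zero}, the map $L_n\to L_{n+1}$ factors through $Z(L_{n+1})$. Fix $j$, and put $M_n=H^j(L_n)$ and $B_n=H^j(Z(L_{n+1}))$. We obtain maps
\[
H^j(R)\to M_0\to B_0\to M_1\to B_1\to\cdots,
\]
with colimit zero. By Step 2, the modules $B_n$ and $I_n=\operatorname{im}(B_n\to B_{n+1})$ lie in $\cB$.

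Work for a moment in the quotient of the module category by the Serre subcategory of finitely generated modules. There the maps $H^j(R)\to M_n\to M_{n+1}$ are invertible. So $M_n\to B_n$ is monic, $B_n\to M_{n+1}$ is epic, and $M_n\to I_n$ is invertible. It follows that $H^j(R)\to I_0$ and all the maps $I_0\to I_n$ have finitely generated kernels.

The kernel of $I_0\to I_n$ also lies in $\cB$, so it is finite dimensional by Corollary~\ref{cor:euler}. These kernels exhaust $I_0$, which is therefore torsion. Thus $H^j(R)$ is \emph{almost finite}, by which we mean that it has a finitely generated submodule with torsion quotient.

Almost finite modules are those that become Noetherian objects modulo torsion, so they form a Serre subcategory. Resolving $\DD\kk\cong\kk$ by free left modules of finite rank shows that $\DD'\DD\kk$, and hence $Z(\kk)$, has almost finite cohomology. The modules $H^j(Z(\kk))$ lie in $\cB$ by Step 2. An almost finite module in $\cB$ is torsion, by Corollary~\ref{cor:euler} and because $-\otimes_SQ$ kills torsion modules. So $Z(\kk)$ is both torsion and local, and it vanishes.

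Therefore $(C\otimes_S\kk)^*\cong\DD'\kk\cong\kk$, and $H(\Phi)$ is finite dimensional. Since $\kk\otimes_S\Phi=0$, this contradicts \eqref{eq:nak}.
\end{proof}

\subsection{Balanced dualizing dg-modules}\label{sec:balanced}
We return to an arbitrary $A$ as in Setup~\ref{setup}.

\begin{defn}\label{def:dualizing}
An object $R\in\D^+(A^e)$ is \emph{balanced} if $\RG_\m(R)\cong A^*\cong\RG_{\m^{\op}}(R)$ in $\D(A^e)$. It is \emph{dualizing} if the functors $\RHom_A(-,R)$ and $\RHom_{A^{\op}}(-,R)$ have finite amplitude and interchange $\Df(A)$ with $\Df(A^{\op})$, and the biduality map is invertible for every object of these two categories.
\end{defn}

\begin{thm}\label{thm:main}
Let $A$ be as in Setup~\ref{setup}, and let $d=\lcd(S)$. The following are equivalent:
\begin{enumerate}
\item $A$ has a balanced dualizing dg-module.
\item There is a balanced $R\in\D^+(A^e)$ that lies in $\Df(A)$.
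\item $S$ and $S^{\op}$ satisfy $\chi$ and have finite local cohomological dimension.
\item $d<\infty$, $\dim_\kk\uExt^i_S(\kk,S)<\infty$ for $i\le d$, and $S^{\op}$ satisfies $\chi_{d-2}$.
\end{enumerate}
If $S$ is Noetherian and $d\le3$, they are also equivalent to:
\begin{enumerate}
\item[(5)] $\dim_\kk\uExt^i_S(\kk,S)<\infty$ for $i\le d$.
\end{enumerate}
Every $R$ as in (2) is dualizing and is isomorphic in $\D(A^e)$ to $\bigl(\holim_n\RG_\m(\tau^{\ge-n}A)\bigr)^*$.
\end{thm}

\begin{proof}
Consider the following condition.
\begin{enumerate}
\item[(K)] There is a triangle $C\to A\to Q\to$ in $\D^-(A^e)$ with $C$ internally bounded above and $\kk\otimes_AQ=0=Q\otimes_A\kk$.
\end{enumerate}

Assume (K). Then $C$ is torsion on both sides, so $Q\otimes_AC=0=C\otimes_AQ$ by Lemma~\ref{lem:local}(2). The triangle is thus a torsion kernel for both $A$ and $A^{\op}$, and Propositions~\ref{prop:kernel} and~\ref{prop:chi} give (3). Now apply \eqref{eq:amp}, Proposition~\ref{prop:chi}, and Lemma~\ref{lem:half} on both sides. They show that $R=C^*$ is balanced, that $\DD$ and $\DD'$ have finite amplitude and preserve $\Df$, and that biduality holds on $\Df^-$. Finite amplitude extends biduality to all of $\Df$. So (K) implies (1).

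Clearly (1) implies (2), and (3) implies (4) and (5).

Next let $R$ be as in (2). There are maps $\alpha,\beta\colon A^*\to R$ in $\D(A^e)$ whose cones are local on the right and on the left, respectively. As $A^*$ is left torsion, naturality of $\RG_{\m^{\op}}$ gives $\alpha=\beta\gamma$ for an endomorphism $\gamma$ of $A^*$ in $\D(A^e)$. In $\D(A)$, the endomorphism ring of $A^*$ is $H^0(A)_0=\kk$, and $\alpha\neq0$ because $\RG_\m(\alpha)$ is invertible. So $\gamma$ is a quasi-isomorphism, and the cone of $\alpha$ is local on both sides.

That cone is also locally finite. By Lemma~\ref{lem:local}(2), the map $\alpha^*\colon R^*\to A^{**}\cong A$ therefore satisfies (K), with $C=R^*$. Since $R\cong C^*$, the last assertion of the theorem follows from the discussion of (K) above and Proposition~\ref{prop:kernel}(2).

Finally, assume either (4), or (5) with $S$ Noetherian and $d\le3$. By Propositions~\ref{prop:kernel} and~\ref{prop:chi}, $S$ satisfies $\chi$, and $A$ has a torsion kernel with $C$ internally bounded above. Theorem~\ref{thm:partial} or Theorem~\ref{thm:surface} gives $Q_S\otimes_S\kk=0$. Then $S\otimes_AQ\otimes_A\kk=0$ by Lemma~\ref{lem:change}, and $Q\otimes_A\kk=0$ by \eqref{eq:nak}. So (K) holds.
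\end{proof}

Theorem~\ref{thm:intro} is contained in Theorem~\ref{thm:main}. Corollary~\ref{cor:intro} is the case $A=S$; both local cohomological dimensions then equal $\sup C$.

\begin{remark}
In the setting of \cite{BSS}, our balanced dualizing dg-modules are the same as theirs. Their definition asks for a duality on $\Df^{\mathrm b}$, together with biduality for the tensor products of its objects with $R$. A balanced bimodule with these properties satisfies Theorem~\ref{thm:main}(2), so it is dualizing in our sense. Conversely, our $R\cong\RG_\m(A)^*$ is bounded in their setting. Those tensor products then lie in $\Df^-$, and Definition~\ref{def:dualizing} gives all of their conditions.
\end{remark}

Condition (3) involves only $S$, so the comparison in \cite[Corollary 1.2]{BSS} needs neither boundedness nor the Noetherian hypothesis.

\begin{cor}
A dg-algebra as in Setup~\ref{setup} has a balanced dualizing dg-module if and only if its zeroth cohomology algebra has one.
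\end{cor}

\begin{example}
The formula $R\cong\RG_\m(A)^*$ of \cite{BSS} can fail when $H(A)$ is unbounded. Let $A=\kk[t]$ with zero differential, where $t$ has internal degree $1$ and cohomological degree $-2$. Then $S=\kk$, and Theorem~\ref{thm:main} gives $R\cong A^*$. On the other hand, $\RG_\m(A)\cong(\kk[t^{\pm1}]/A)[-1]$, whose dual is free of rank one.
\end{example}

\begin{remark}\label{rem:open}
Condition (5) is not automatic, since Stafford--Zhang \cite{SZ} give Noetherian algebras of Gelfand--Kirillov dimension two that fail $\chi_1$. We leave open whether, for Noetherian $S$ with $4\le d<\infty$, the hypothesis $\chi_{d-2}$ can be dropped from (4). Proposition~\ref{prop:euler} controls only Euler characteristics, so both of our arguments have to pass from a complex to one of its cohomology modules. Step 2 of Theorem~\ref{thm:surface} does so by reducing a spectral sequence to two adjacent columns. For $d\ge4$, removing the last column leaves at least three. Krah's phantom \cite{Kra} shows that, already on a smooth rational surface, a nonzero admissible subcategory can have all of its Euler characteristics equal to zero, which suggests that a further idea is needed.
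\end{remark}

\section{Serre duality}\label{sec:serre}

Following \cite{BS}, let $\D_{\mathrm{Qgr}}(A)$ be the Verdier quotient of $\D(A)$ by the torsion objects, and write $\widetilde M$ for the image of $M$. Put $\operatorname{Ext}^j(\widetilde M,\widetilde N)=\Hom_{\D_{\mathrm{Qgr}}(A)}(\widetilde M,\widetilde N[j])$ and $\mathbf R^j\Gamma(\widetilde M)=\operatorname{Ext}^j(\widetilde A,\widetilde M)$. Theorem~\ref{thm:main} gives the following extension of the duality theorems in \cite{YZ,BS,BSS}.

\begin{cor}[Serre duality]
Suppose $A$ satisfies the equivalent conditions of Theorem~\ref{thm:main}; for instance, suppose $H^0(A)$ is Noetherian, satisfies $\chi$, and has $\lcd(H^0(A))\le3$. Let $R$ be the balanced dualizing dg-module. For all $M\in\D(A)$ and $j\in\mathbb Z$, there is a natural isomorphism
\[
\mathbf R^j\Gamma(\widetilde M)^*\cong\operatorname{Ext}^{-j-1}(\widetilde M,\widetilde R).
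\]
\end{cor}

\begin{proof}
Proposition~\ref{prop:kernel}(1) gives $\operatorname{Ext}^j(\widetilde M,\widetilde N)\cong\Hom_{\D(A)}(M,N\otimes_AQ[j])$. In particular, $\mathbf R^j\Gamma(\widetilde M)\cong H^j(M\otimes_AQ)_0$. The triangle $A^*\to R\to Q^*[1]\to$ has a torsion first term and a local third term, so $R\otimes_AQ\cong Q^*[1]$. Hence
\[
\operatorname{Ext}^{-j-1}(\widetilde M,\widetilde R)\cong\Hom_{\D(A)}(M,Q^*[-j])\cong\bigl(H^j(M\otimes_AQ)_0\bigr)^*.\qedhere
\]
\end{proof}

\end{document}
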